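\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\colim}{colim}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\T{{\mathbb T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cross}[5]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]_{#5}}
\renewcommand{\setminus}{\backslash}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Foundations of $k$-connected matroids}
\author{Claude}
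\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Lorscheid and Zhang present the foundation of a matroid as a colimit of foundations of small building blocks, and they ask which blocks are needed for $4$-connected and for vertically $4$-connected matroids. We show that the foundation of a vertically $4$-connected matroid is the colimit of the foundations of its upper sublattices of types $U^2_4$, $U^2_5$, $U^3_5$, $W^3$, $Q_6$ and $F_7$, and that this list is minimal for vertical $k$-connectivity for every $k\geq4$. For embedded minors there is no finite list once $k\geq3$. We determine the list for $k=3$, which corrects the published one. For every $k\geq4$, we show that each matroid is a minor of some member of the list.
\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section*{Introduction}

The \emph{foundation} $F_M$ of a matroid $M$ is the pasture whose morphisms to a pasture $P$ are the rescaling classes of $P$-representations of $M$; see \cite{BL20,BL21}, and Section~\ref{sec:background} for the facts that we need. Building on \cite{Tutte,GRS,BL20}, Baker, Lorscheid and Zhang \cite{BLZ} prove that $F_M$ is the colimit of the foundations of the embedded minors of $M$ of types
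\[
U^2_4,\quad U^2_5,\quad U^3_5,\quad C_5,\quad C_5^\ast,\quad U^2_4\oplus U^1_2,\quad F_7,\quad F_7^\ast,
\]
where $C_5$ is the series extension of $U^2_4$. It is also the colimit over the upper sublattices of types $U^2_4$, $U^2_5$, $U^3_5$, $C_5$, $F_7$ and $F_7^\ast$ of the lattice of flats. Another proof of this is given in \cite{BJL}.

Several of these blocks have low connectivity. The \emph{fundamental type} of a class $\cC$ is the minimal list of members of $\cC$ that yields such a presentation by embedded minors for every $M\in\cC$. We call its analogue for upper sublattices the \emph{lattice type} of $\cC$. The paper \cite{BLZ} gives lists for $2$-connected and $3$-connected matroids. Its Problem~7.9 asks whether the fundamental type can be determined explicitly for $4$-connected, or for vertically $4$-connected, matroids.

We treat both kinds of connectivity and both kinds of presentation, for every $k\geq3$. Vertical $k$-connectivity means the absence of vertical $j$-separations with $j<k$, with no condition on the rank. Names of matroids follow \cite{Oxley}.

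\subsection*{Lattice presentations}
For upper sublattices, the lists are finite and stabilize at $k=4$ (Theorem~\ref{thm:lattice}).

\begin{thmA}\label{A}
The foundation of a vertically $4$-connected matroid is the colimit of the foundations of its upper sublattices of types
\[
U^2_4,\quad U^2_5,\quad U^3_5,\quad W^3,\quad Q_6,\quad F_7.
\]
For every $k\geq4$, these six matroids form the lattice type of the class of vertically $k$-connected matroids.
\end{thmA}

Let $O_7$ be the matroid obtained by adding a point freely to a $3$-point line of $M(K_4)$.

\begin{thmA}\label{B}
The lattice type of the class of $3$-connected matroids, and of the class of vertically $3$-connected matroids, consists of the six matroids above together with $F_7^\ast$ and $O_7^\ast$.
\end{thmA}

In fact, the only $3$-connected matroid that needs the block $F_7^\ast$ is $F_7^\ast$ itself (Theorem~\ref{thm:fano}).

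\subsection*{The 3-connected fundamental type}
An \emph{ear matroid} arises from $U^2_4$ by attaching a path to its fundamental graph (Definition~\ref{df:ear}). On $n\geq7$ elements, there are two ear matroids if $n$ is even and four if $n$ is odd. The latter are the wheel and the whirl with a point added freely to a $3$-point line, and their duals. The following is Theorem~\ref{thm:3conn}.

\begin{thmA}\label{C}
The fundamental type of the class of $3$-connected matroids consists of
\[
U^2_4,\quad U^2_5,\quad U^3_5,\quad W^3,\quad Q_6,\quad P_6,\quad F_7,\quad F_7^\ast
\]
and all ear matroids.
\end{thmA}

Theorems~\ref{B} and~\ref{C} correct \cite[Thms.~7.16 and~7.18]{BLZ}, which list only the eight matroids just displayed. Remark~\ref{rem:O7} explains the discrepancy. Our proofs use neither those two statements nor a computer.

\subsection*{Higher connectivity}
For embedded minors, the answer to \cite[Problem~7.9]{BLZ} is negative in a strong sense: the fundamental type lies in no proper minor-closed class (Theorems~\ref{thm:tutte} and~\ref{thm:vertical}).

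\begin{thmA}\label{D}
Let $k\geq4$ and let $\cC$ be the class of $k$-connected matroids, of vertically $k$-connected matroids, or of vertically $k$-connected matroids of rank at least $k$. Then every matroid is isomorphic to a minor of a member of the fundamental type of $\cC$.
\end{thmA}

The third class is the one called vertically $k$-connected in \cite{Oxley}. Finally, Theorem~\ref{A} has no analogue with $k$-connected blocks (Theorem~\ref{thm:infinite}).

\begin{thmA}\label{E}
For every $k\geq4$, the lattice type of the class of $k$-connected matroids is infinite.
\end{thmA}

\begin{table}[htb]
\caption{Overview of the results}
\begin{tabular}{|c|c|c|}
\hline
class & fundamental type & lattice type\\
\hline\hline
$3$-connected & infinite, Theorem~\ref{thm:3conn} & $8$ matroids\\
\hline
vertically $3$-connected & infinite, Theorem~\ref{thm:v3} & $8$ matroids\\
\hline
$k$-connected, $k\geq4$ & all matroids occur as minors & infinite\\
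\hline
vertically $k$-connected, $k\geq4$ & all matroids occur as minors & $6$ matroids\\
\hline
\end{tabular}
\end{table}

\subsection*{A note on earlier work}
Theorem~\ref{C} uses blocking sequences, as developed by Geelen, Gerards and Kapoor \cite{GGK}. Theorems~\ref{A} and~\ref{B} use in addition Tutte's path theorem \cite{Tutte}. Fans are known to obstruct the removal of elements relative to a fixed basis \cite{OSW,BS}, and the ears are such fans. Theorem~\ref{thm:fano} is a non-binary counterpart of Seymour's result \cite{Seymour} that a $3$-connected binary matroid with a proper $F_7^\ast$-minor has an $F_7$-minor. Theorem~\ref{E} is in the spirit of the arbitrarily large minimal bridges of Geelen, Hlin\v en\'y and Whittle \cite{GHW}.

\section{Background}\label{sec:background}

Throughout, $M$ is a matroid on $E$ with rank function $r$ and closure operator $\gen{-}$. We abbreviate $I\cup\{e\}$ to $Ie$ and $\{a,b,c\}$ to $abc$.

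\subsection{Minors and connectivity}
An \emph{embedded minor} is a minor $N=M\setminus J/I$ together with the independent \emph{contraction set} $I$ and the coindependent set $J$. It is \emph{contained in} $M\setminus J'/I'$ if $I'\subseteq I$ and $J'\subseteq J$. From now on, all minors are embedded. The flats $\gen{I\cup S}$ with $S\subseteq E(N)$ form the \emph{upper sublattice} of $N$. Its type is the simplification of $N$.

Let $\lambda_M(A)=r(A)+r(E-A)-r(E)$. The matroid $M$ is \emph{$k$-connected} if $\lambda_M(A)\geq\min\{|A|,|E-A|,k-1\}$ for all $A$. It is \emph{vertically $k$-connected} if $\lambda_M(A)\geq k-1$ whenever neither $A$ nor $E-A$ is spanning. We use the following standard facts; cf.\ \cite[Ch.~8]{Oxley}.
\begin{itemize}
\item A $k$-connected matroid is vertically $k$-connected. It is uniform if $|E|<2k$, and otherwise all its circuits and cocircuits have at least $k$ elements.
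\item A matroid is vertically $3$-connected if and only if its simplification is $3$-connected.
\item A matroid with a vertically $k$-connected spanning restriction is vertically $k$-connected.
\end{itemize}

\subsection{Fundamental graphs}
Let $B$ be a basis of $M$. We call its elements \emph{rows} and the other elements \emph{columns}. The \emph{fundamental graph} $G_B$ joins a row $x$ to a column $y$ if $B\sd xy$ is a basis. A column forms a circuit with its neighbours, and a row forms a cocircuit with its neighbours. For $W\subseteq E$, let
\[
M[W]\ =\ M\setminus(E-B-W)/(B-W).
\]
Its fundamental graph is the induced subgraph $G_B[W]$, which is connected if and only if $M[W]$ is. Every minor has the form $M[W]$, where $B\cap W$ can be any prescribed basis of that minor. The minors containing it are the $M[W']$ with $W\subseteq W'$.

For disjoint $X,Y\subseteq E$, let $\lambda(X,Y)=\lambda_{M[X\cup Y]}(X)$. This is symmetric in $X$ and $Y$.

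\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item For fixed $X$, the map $Y\mapsto\lambda(X,Y)$ is the rank function of a matroid on $E-X$. Its loops are the vertices without a neighbour in $X$.
\item If $X_1,X_2,Y_1,Y_2$ are disjoint and no edge joins $X_1$ to $Y_2$, then
\[
\lambda(X_1\cup X_2,Y_1\cup Y_2)\ \geq\ \lambda(X_1,Y_1)+\lambda(X_2,Y_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $R$ of rows and a set $C$ of columns, let $\rho(R,C)$ be the rank of $C$ in $M/(B-R)$. It is also the rank of $R$ in $M^\ast/(E-B-C)$. Now (1) follows from
\[
\lambda(X,Y)=\rho(X\cap B,Y-B)+\rho(Y\cap B,X-B).
\]
It suffices to prove (2) for $\rho$. If no edge joins $R_1$ to $C_2$, then $R_2$ spans $C_2$ in $L=M/(B-R_1-R_2)$. Hence $r_L(C_1\cup C_2)\geq r_{L/R_2}(C_1)+r_L(C_2)\geq\rho(R_1,C_1)+\rho(R_2,C_2)$.
\end{proof}

\subsection{Foundations}
We recall some facts from \cite[Sections~1--3 and~5]{BLZ}. A minor $N$ of $M$ induces a morphism $F_N\to F_M$. There are isomorphisms $F_M\simeq F_{M^\ast}$ compatible with these morphisms. A $U^2_4$-minor on $abcd$ with contraction set $I$ has a \emph{universal cross ratio} $\cross abcdI\in F_M$, which depends only on the hyperplanes $\gen{Ia},\dotsc,\gen{Id}$. The cross ratios and $-1$ generate $F_M^\times$.

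A cross ratio is invariant under double transpositions of its entries, and exchanging $c$ and $d$ inverts it. Moreover, the relations
\begin{align}
\cross abcdI\cdot\cross acdbI\cdot\cross adbcI&=-1,\tag{R2}\label{R2}\\
\cross abcdI\cdot\cross abdeI\cdot\cross abecI&=1,\tag{R3}\label{R3}\\
\cross abcd{Ie}\cdot\cross abde{Ic}\cdot\cross abec{Id}&=1\tag{R4}\label{R4}
\end{align}
hold in minors of types $U^2_4$, $U^2_5$ and $U^3_5$, respectively. Each of $C_5$, $C_5^\ast$ and $U^2_4\oplus U^1_2$ has two $U^2_4$-minors, and each of these induces an isomorphism of foundations. The foundation of $F_7$ and of $F_7^\ast$ is $\F_2$.

For a list $\cC_0$ of matroids, let $\cE_{M,\cC_0}$ be the diagram of all minors of $M$ with type in $\cC_0$, ordered by containment. Let $\cL_{M,\cC_0}$ be the analogous diagram of upper sublattices. We write $F_M=\colim F(\cE_{M,\cC_0})$ if the canonical morphism from the colimit of the associated foundations to $F_M$ is an isomorphism, and likewise for $\cL_{M,\cC_0}$.

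\begin{thm}[{\cite[Thm.~5.3]{BLZ}}]\label{thm:BLZ}
For $\cC_0=\{U^2_4,U^2_5,U^3_5,C_5,C_5^\ast,U^2_4\oplus U^1_2,F_7,F_7^\ast\}$, every matroid satisfies $F_M=\colim F(\cE_{M,\cC_0})$.
\end{thm}

\begin{thm}[{\cite[Thm.~7.2]{BLZ}}]\label{thm:type}
Every class $\cC$ has a unique minimal sublist $\cC_0$, its fundamental type, such that $F_M=\colim F(\cE_{M,\cC_0})$ for all $M\in\cC$. A matroid $M\in\cC$ belongs to $\cC_0$ if and only if $F_M$ is not the colimit of the foundations of its proper minors in $\cC$.
\end{thm}

Let $\T$ be the tropical hyperfield. The \emph{trivial} morphism $F_M\to\T$ sends all units to $1$. Given a basis $B_0$ of a uniform matroid, the function with value $1/2$ on $B_0$ and $1$ on all other bases is a $\T$-representation. We denote the resulting morphism by $\tau_{B_0}$. It is nontrivial on the $U^2_4$-minor with ground set $Z$ and contraction set $I$ if and only if $I\subseteq B_0\subseteq I\cup Z$.

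\section{Systems of cross ratios}

\subsection{Systems and lattice systems}
We study colimits through their morphisms to other pastures.

\begin{df}
A \emph{system} $\chi$ on $M$ with values in a pasture $P$ is a choice of a morphism $F_N\to P$ for every $U^2_4$-minor $N$. If $N$ has ground set $abcd$ and contraction set $I$, we record this morphism by the symbol
\[
(a,b,c,d)_I\ =\ \big(\chi\cross abcdI,\ \chi\cross acbdI\big).
\]
The system \emph{extends to} a minor $K$ if some morphism $F_K\to P$ restricts to $\chi$ on all $U^2_4$-minors of $K$. It is a \emph{lattice system} if $(a,b,c,d)_I$ depends only on $\gen{Ia},\dotsc,\gen{Id}$.
\end{df}

An equality of two symbols persists when their entries are permuted simultaneously. Systems on $M$ correspond to systems on $M^\ast$. Extensions are unique because cross ratios generate the foundation. So if $U^2_4\in\cC_0$, the universal property of colimits shows that $F_M=\colim F(\cE_{M,\cC_0})$ if and only if every system that extends to all minors with type in $\cC_0$ extends to $M$. If $\cC_0$ consists of simple matroids, the same holds for $\cL_{M,\cC_0}$ and lattice systems.

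A system extends to a minor with contraction set $I$ and series or parallel pair $ef$ under the following conditions:
\begin{align*}
C_5^\ast:&\qquad (a,b,c,e)_I=(a,b,c,f)_I,\\
C_5:&\qquad (a,b,c,f)_{Ie}=(a,b,c,e)_{If},\\
U^2_4\oplus U^1_2:&\qquad (a,b,c,d)_{Ie}=(a,b,c,d)_{If}.
\end{align*}
Each condition is also necessary, and lattice systems always satisfy the first and the third. A system extends to a minor of type $F_7$ or $F_7^\ast$ if and only if $-1=1$ in $P$.

\begin{df}
Let $\cC$ be a class that contains $U^2_4$ and is closed under simplification. Its \emph{lattice type} consists of the simple $M\in\cC$ that carry a lattice system which extends to all proper minors in $\cC$ but not to $M$, together with $U^2_4$.
\end{df}

By induction on $|E|$, the lattice type $\cC_0$ satisfies $F_M=\colim F(\cL_{M,\cC_0})$ for all $M\in\cC$. It is contained in every list of simple members of $\cC$ with this property, so it is the unique minimal such list.

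\subsection{Relations that follow from others}
The connected single-element extensions and coextensions of $U^2_4$ are $U^2_5$, $C_5^\ast$, $U^3_5$ and $C_5$.

\begin{lemma}\label{lem:gen}
Let $K$ be a connected extension or coextension of $U^2_4$ by an element $g$. Let $e\neq g$ be such that $eg$ is not a series or parallel pair. Then $F_K$ is generated by the cross ratios of the $U^2_4$-minors whose ground sets contain $e$ and $g$.
\end{lemma}

\begin{proof}
For $C_5$ and $C_5^\ast$ there is one such minor, and it induces an isomorphism. For $U^2_5$ on $abceg$, relation \eqref{R3} gives $\cross ceab{}=\cross ceag{}\cross cegb{}$. This accounts for all cross ratios of $K\setminus g$, and those of $K\setminus e$ are treated symmetrically. The case of $U^3_5$ is dual.
\end{proof}

The next lemma is the content of \cite[Thm.~7.11]{BLZ}, where the idea is credited to Bowler. We include a short proof.

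\begin{lemma}\label{lem:conn}
If $M$ is connected and a system extends to all minors of types $U^2_5$, $U^3_5$, $C_5$ and $C_5^\ast$, then it extends to all minors of type $U^2_4\oplus U^1_2$.
\end{lemma}

\begin{proof}
Let the minor be $M[Zef]$ with $M[Z]\simeq U^2_4$. We use induction on the length $t\geq2$ of a shortest path from $ef$ to $Z$ in $G_B$. Let the path begin with $e,v$. By duality, we may assume that $e$ is a row. We pass to the minor on $Zf$ and the path, in which $e$ and $f$ are parallel. Let $I=B-Ze$ and $Z=abcd$.

If $t\geq3$, the inductive hypothesis gives $(a,b,c,d)_{Ie}=(a,b,c,d)_{Iv}$. For the basis $B\sd ef$ it gives $(a,b,c,d)_{If}=(a,b,c,d)_{Iv}$, and we are done.

If $t=2$, then $(M/Ie)|Zv$ and $(M/If)|Zv$ are two copies of one connected extension of $U^2_4$, and the system extends to both. For each of their $U^2_4$-minors that contains $v$, say on $abcv$, we have
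\[
(a,b,c,v)_{Ie}=(a,b,c,e)_{Iv}=(a,b,c,f)_{Iv}=(a,b,c,v)_{If}.
\]
By Lemma~\ref{lem:gen}, the two extensions agree.
\end{proof}

We call a $C_5$-minor with contraction set $I$, line $abc$ and series pair $ef$ \emph{bridged} if $E\neq\gen{Iabc}\cup\gen{Ief}$.

\begin{lemma}\label{lem:bridged}
\begin{enumerate}
\item A bridged $C_5$-minor lies in a minor of type $W^3$, $Q_6$ or $P_6$.
\item A system that extends to all minors of types $U^2_5$, $U^3_5$ and $C_5^\ast$ extends to all minors of type $P_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\notin\gen{Iabc}\cup\gen{Ief}$. Then $(M/I)|abcefv$ is simple. Its only possible nontrivial lines besides $abc$ are $3$-point lines through $ev$ and through $fv$. This proves (1).

For (2), let $P_6$ have ground set $abcefv$ and line $abc$. By Theorem~\ref{thm:BLZ} and symmetry, it suffices to treat the $C_5$-minor $P_6\setminus v$. Omitting $\chi$ from the notation, \eqref{R4} gives
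\[
\cross avcfe\cross avfec\cross avecf\ =\ 1\ =\ \cross bvcfe\cross bvfec\cross bvecf .
\]
The middle factors agree because $P_6/c\simeq C_5^\ast$. Dividing and applying \eqref{R3} in $P_6/e$ and $P_6/f$ yields $\cross abcfe=\cross abcef$. The same holds with $b$ and $c$ exchanged.
\end{proof}

\subsection{Blocks that cannot be omitted}

\begin{lemma}\label{lem:isolated}
Let $U^2_4\in\cC$ and let $M\in\cC$ be connected. Suppose that a proper $U^2_4$-minor $N$ of $M$ is contained in no other proper minor in $\cC$. Then $M$ belongs to the fundamental type of $\cC$.
\end{lemma}

\begin{proof}
Take a $\T$-valued system that is nontrivial on $N$ and trivial elsewhere. It extends to all proper minors in $\cC$. Since $M$ is connected, $N$ lies in a connected minor on five elements. By Lemma~\ref{lem:gen}, the system does not extend to that minor, and hence not to $M$.
\end{proof}

\begin{lemma}\label{lem:small}
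Each of $U^2_5$, $U^3_5$, $W^3$, $Q_6$, $F_7$, $F_7^\ast$ and $O_7^\ast$ carries a lattice system that extends to all vertically $3$-connected proper minors, but not to the matroid itself.
\end{lemma}

\begin{proof}
A lattice system extends to a minor if it extends to its simplification. So only $3$-connected proper minors need to be checked. For $U^2_5$ and $U^3_5$, use the system from the previous proof. For $F_7$ and $F_7^\ast$, use the empty system over $\Q$.

For $W^3$, take a $\T$-valued lattice system that is nontrivial on exactly one sublattice of type $U^2_4$. It violates the condition for a $C_5$-minor. All non-regular $3$-connected proper minors of $W^3$ have type $U^2_4$.

The matroid $O_7^\ast$ has a triangle $T$ with $O_7^\ast/T\simeq U^2_4$, and $O_7^\ast/x$ simplifies to $C_5$ for every $x\in T$. Thus the sublattice above $T$ lies in a sublattice of type $C_5$, but in none of type $W^3$. Since $O_7^\ast$ is ternary, its non-regular $3$-connected proper minors have type $U^2_4$ or $W^3$. So a lattice system that is nontrivial only above $T$ will do.

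Let $Q_6$ have ground set $123456$ and lines $123$ and $145$. Its non-regular $3$-connected proper minors are $Q_6/6\simeq U^2_5$, $Q_6\setminus1\simeq U^3_5$ and the $U^2_4$-minors. Use $\tau_{13}$ on $Q_6/6$ and trivial morphisms elsewhere. This system is trivial on $Q_6\setminus1$, and $(1,4,5,3)_6\neq(1,4,5,6)_3$.
\end{proof}

\section{The 3-connected fundamental type}

\subsection{Ear matroids}

\begin{df}\label{df:ear}
A matroid $M$ is an \emph{ear matroid} with \emph{core} $Z$ if, for some basis $B$, we have $M[Z]\simeq U^2_4$ and $G_B$ is the union of the $4$-cycle on $Z$ and a path. This path, the \emph{ear}, has two distinct ends in $Z$, its set of inner vertices is $E-Z$, and $|E-Z|\geq3$.
\end{df}

\begin{lemma}\label{lem:ear}
An ear matroid $M$ is $3$-connected, and $M[W]$ is not $3$-connected for $Z\subsetneq W\subsetneq E$.
\end{lemma}

\begin{proof}
The graph $G_B$ is $2$-connected. So $M$ is connected, and every partition $(X,Y)$ of $E$ with $|X|,|Y|\geq2$ is crossed by disjoint edges $x_1y_1$ and $x_2y_2$, where $x_i\in X$. If $x_1y_2$ or $x_2y_1$ is not an edge, then $\lambda(X,Y)\geq2$ by Lemma~\ref{lem:lambda}. Otherwise these four vertices form the unique $4$-cycle $Z$, and $\lambda(X,Y)\geq\lambda(x_1x_2,y_1y_2)=2$. The second claim holds because $G_B[W]$ has a vertex of degree at most $1$.
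\end{proof}

\begin{prop}\label{prop:list}
Let $n\geq7$. Up to isomorphism, there are two ear matroids on $n$ elements if $n$ is even. If $n$ is odd, there are four: the wheel and the whirl of rank $(n-1)/2$ with a point added freely to a $3$-point line, and their duals. Each is represented over $\Q$ by $[\,\mathrm{Id}\mid A\,]$, where $A$ has entry $2$ on one edge of the core, a suitable entry $\alpha\neq0$ on one edge of the ear, entry $1$ on the other edges of $G_B$, and zeros elsewhere.
\end{prop}

\begin{proof}
Let $S$ have equally many rows and columns. If $G_B[S]$ has an isolated vertex, then $B\sd S$ is not a basis. If $v\in S$ has a unique neighbour $w$ in $S$, then $B\sd S$ is a basis if and only if $B\sd(S-vw)$ is. So $M$ is determined by $G_B$ and by which of $B\sd S_1$ and $B\sd S_2$ are bases, where $S_1$ and $S_2$ are the vertex sets of the two cycles through the ear. Let $R$ be the set of columns outside $Z$.

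Let $n$ be odd. After dualizing, the ends $a,b$ of the ear are rows and $Z=abcd$ is a line of $M$. The two sets in question are $Rc$ and $Rd$. Since $Ra$ is a basis, so is at least one of them. Exchanging $c$ and $d$ interchanges the two sets.

Let $n$ be even. Let $Z$ be the cycle $a,b,c,d$, where $a,b$ are the ends of the ear and $a$ is a row. The two sets in question are $Rbc$ and $Rbd$. Since $Rab$ and $Rcd$ are bases, so is at least one of them. Passing to the basis $B\sd cd$ changes $G_B$ only by exchanging the labels $c$ and $d$, and it interchanges the two sets.

So each graph $G_B$ with a choice of rows admits at most two isomorphism classes, which differ in their number of bases. There is one such graph for even $n$ and two for odd $n$. Both classes occur, because the minor of $A$ given by $S_i$ has the form $p\alpha+q$ with $p,q\neq0$. For odd $n$, the extended wheel and whirl realize the two classes, with the spokes as $B$.
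\end{proof}

\begin{rem}\label{rem:O7}
The ear matroid $O_7$ consists of a line $abcd$ and three further points $x,y,z$. Its $U^2_4$-minor $O_7\setminus yz/x$ lies in no minor of type $U^2_5$, $U^3_5$, $W^3$, $Q_6$ or $P_6$. It is thus an isolated vertex of the diagram in \cite[Thm.~7.16]{BLZ}, although its cross ratios coincide with those of other $U^2_4$-minors in $F_{O_7}$. Likewise, $O_7^\ast$ contradicts \cite[Thm.~7.18]{BLZ} by Lemma~\ref{lem:small}.

The argument in \cite{BLZ} needs a small $3$-connected minor that contains a \emph{given} embedded $C_5$-minor. The theorem of Bixby and Coullard \cite{BC}, which is invoked there, does not preserve the given sets $I$ and $J$.
\end{rem}

\subsection{Blocking sequences}
Let $M$ be $3$-connected. Let $N=M[X\cup Y]$ be a minor of type $C_5$ or $C_5^\ast$ with series or parallel pair $X$ and remaining elements $Y$. A \emph{blocking sequence} for $N$ is a sequence $v_1,\dotsc,v_t$ in $E-X-Y$, with consecutive terms distinct, such that
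\[
\lambda(X,Yv_1)\geq2,\qquad\lambda(Xv_i,Yv_{i+1})\geq2\quad(i<t),\qquad\lambda(Xv_t,Y)\geq2.
\]
The \emph{depth} of $N$ is the least length of a blocking sequence. These notions do not depend on the choice of $B$.

Blocking sequences exist; cf.\ \cite{GGK}. Suppose otherwise. Let $X'$ consist of $X$ and the last terms of all sequences that satisfy the first two conditions, and let $Y'=E-X'$. Then $\lambda(Xu,Y)=\lambda(X,Yw)=\lambda(Xu,Yw)=1$ for all $u\in X'-X$ and $w\in Y'-Y$. Applying Lemma~\ref{lem:lambda}(1) in each variable gives $\lambda(X',Y')=1$, which contradicts $3$-connectivity.

\begin{prop}\label{prop:key}
Let $M$ be $3$-connected and let $\chi$ be a system that extends to all minors of types $U^2_5$, $U^3_5$, $W^3$, $Q_6$ and $P_6$, but not to all minors of types $C_5$ and $C_5^\ast$. Then, for some basis $B$, some $M[W]$ is an ear matroid with respect to $B\cap W$, with core $Z$ and with first and last inner vertices $f$ and $g$, such that $\chi$ extends neither to $M[Zf]$ nor to $M[Zg]$.
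\end{prop}

\begin{proof}
Among the minors of type $C_5$ or $C_5^\ast$ to which $\chi$ does not extend, choose $N=M[X\cup Y]$ of least depth $t$. Let $X=ef$ and $Y=abc$, and let $v_1,\dotsc,v_t$ be a blocking sequence.

\emph{Step 1: $t\geq2$.} Suppose that $t=1$. By duality, we may assume that $N\simeq C_5$. Then $v_1$ is a column, for otherwise $X$ would be a cocircuit of $M[X\cup Yv_1]$. The two inequalities say that $v_1$ lies on neither of the lines spanned by $X$ and $Y$ in this rank $3$ matroid. So $N$ is bridged, and $\chi$ extends to $N$ by Lemma~\ref{lem:bridged}, a contradiction.

By minimality, the $v_i$ are distinct, and
\begin{equation}\label{eq:min}
\lambda(Xv_i,Y)=1\quad(i<t),\qquad\lambda(X,Yv_i)=1\quad(i>1).
\end{equation}
In particular, $X$ remains a series, respectively parallel, pair in $M[X\cup Yv_i]$ for $i>1$.

Let $g=v_t$. Remove one element of $X$ from $M[X\cup Yg]$, by contraction in the series case and by deletion in the parallel case. This yields minors $K_e$ on $Yeg$ and $K_f$ on $Yfg$, which are isomorphic via $e\mapsto f$. Since $\lambda_{K_e}(eg)=\lambda(Xg,Y)=2$, Lemma~\ref{lem:gen} applies to $K_e$, $e$ and $g$.

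\emph{Step 2: $\chi$ does not extend to both $K_e$ and $K_f$.} Consider a $U^2_4$-minor of $K_e$ that contains $e$ and $g$, say on $bceg$. This minor and its counterpart in $K_f$ are the two $U^2_4$-minors of a minor $N'\simeq N$ on $X\cup bcg$. Choose the basis of $N$ so that $a$ and $g$ are both rows or both columns. Then $N'=M[X\cup bcg]$.

Since $\lambda_N(bc)=2$, we have $\lambda(X,bc)\geq1$. So $\lambda(X',bc)=\lambda(X',Y)=1$ whenever $X'=X$ or $X'=Xv_i$ with $i<t$. Lemma~\ref{lem:lambda}(1) gives $\lambda(X',bcv)=\lambda(X',Yv)$ for all $v\notin X'\cup Y$. Hence $v_1,\dotsc,v_{t-1}$ is a blocking sequence for $N'$, and $\chi$ extends to $N'$.

If $\chi$ extended to both $K_e$ and $K_f$, the two extensions would therefore correspond under $e\mapsto f$, by Lemma~\ref{lem:gen}. Then $\chi$ would extend to $N$.

\emph{Step 3: the ear.} We may assume that $\chi$ does not extend to $K_e$. Then $K_e$ has type $C_5$ or $C_5^\ast$, say with series or parallel pair $ag$. Let $Z=Ye$. Choose $B$ so that $N=M[Zf]$ and $K_e=M[Zg]$, and so that each of $ef$ and $ag$ consists of a row and a column. Then $e$ is the only neighbour of $f$ in $Zv_i$ for $i>1$, and $a$ is the only neighbour of $g$ in $Z$.

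We show for $j=t-1,\dotsc,1$ in turn that $v_j$ is adjacent to $v_{j+1}$ and has no neighbour in $Z$. We know that $v_{j+1}$ has no neighbour in $X$. As $\lambda(Xv_j,Yv_{j+1})>\lambda(Xv_j,Y)$, it is adjacent to $v_j$.

Suppose that $v_j$ has a neighbour in $Z$. Then $M[Zv_j]$ is connected, and by \eqref{eq:min} it has type $C_5$ or $C_5^\ast$ with series or parallel pair $ev_j$. Thus $\lambda(av_j,bce)=2$. For $j\leq i<t$, the vertex $v_{i+1}$ is adjacent to $v_i$ and has no neighbour in $bce$. So $\lambda(av_{i+1},bcev_i)\geq2$ by Lemma~\ref{lem:lambda}(2). Hence $v_{t-1},\dotsc,v_j$ is a blocking sequence for $K_e$, which contradicts the choice of $N$.

Finally, $v_1$ has a neighbour in $X$ because $\lambda(X,Yv_1)>\lambda(X,Y)$, and this neighbour must be $f$. Take a shortest path from $f$ to $g$ within $\{f,v_1,\dotsc,v_t\}$. It is induced, and it has at least three vertices since $f$ and $g$ are not adjacent. Let $W$ be the union of $Z$ and this path.
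\end{proof}

\subsection{The fundamental types}

\begin{thm}\label{thm:3conn}
The fundamental type of the class of $3$-connected matroids consists of $U^2_4$, $U^2_5$, $U^3_5$, $W^3$, $Q_6$, $P_6$, $F_7$, $F_7^\ast$ and all ear matroids.
\end{thm}

\begin{proof}
Let $M$ be $3$-connected and let $\chi$ extend to all minors of the listed types. By Proposition~\ref{prop:key}, it extends to those of types $C_5$ and $C_5^\ast$. By Lemma~\ref{lem:conn} and Theorem~\ref{thm:BLZ}, it extends to $M$. So the list suffices.

Conversely, $U^2_4$ is needed because its proper minors are regular. The ear matroids are needed by Lemmas~\ref{lem:isolated} and~\ref{lem:ear}. Lemma~\ref{lem:small} covers the remaining matroids except $P_6$. Every non-regular $3$-connected proper minor of $P_6$ is uniform, and so it is also a minor of the relaxation $U^3_6$. A $\Q$-representation of $U^3_6$ therefore gives a system on $P_6$ that extends to all these minors. It does not extend to a $C_5^\ast$-minor, because a point of the projective line is determined by its cross ratio with three given points.
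\end{proof}

\begin{thm}\label{thm:v3}
The fundamental type of the class of vertically $3$-connected matroids consists of $U^2_4$, $U^2_5$, $U^3_5$, $C_5^\ast$, $W^3$, $Q_6$, $F_7$, $F_7^\ast$ and the ear matroids whose rank exceeds their corank.
\end{thm}

\begin{proof}
We may assume that $M$ has no loops. Let $\chi$ extend to all minors of the listed types, and hence to those of type $P_6$ by Lemma~\ref{lem:bridged}. Every $C_5$-minor lies in a simplification of $M$, which is $3$-connected. If $\chi$ did not extend to it, Proposition~\ref{prop:key} would give an ear matroid in which $M[Zf]$ and $M[Zg]$ have type $C_5$. Then $f$ and $g$ are rows and this ear matroid is on the list, a contradiction. As before, it follows that $\chi$ extends to $M$.

By Lemmas~\ref{lem:isolated} and~\ref{lem:small}, it remains to show that an ear matroid $M$ with rows $f$ and $g$ is needed. Let $Z\subseteq W\subsetneq E$, and suppose that $W-Z$ contains a row $v$. Let $A$ be the component of $v$ in $G_B[W-Z]$, together with the adjacent vertex of $Z$ if there is one. Then $\lambda(A,W-A)\leq1$. The set $A$ contains the fundamental cocircuit of $v$ in $M[W]$. Its complement contains three elements of $Z$, which also form a cocircuit. So $M[W]$ is not vertically $3$-connected.

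Hence the vertically $3$-connected proper minors containing $M[Z]$ differ from it only by loops. The proof of Lemma~\ref{lem:isolated} now applies.
\end{proof}

\section{The dual Fano matroid}

We use the description of representations by circuits; see \cite{BB}, and \cite[Thm.~2.16]{BL20} for the dual form. A $P$-representation assigns to each circuit $Q$ a vector in $P^E$ with support $Q$, unique up to a scalar. Any three distinct circuits whose union has nullity $2$ have linearly dependent vectors. Conversely, every family of vectors with these properties comes from a $P$-representation.

\begin{thm}\label{thm:fano}
Let $M$ be $3$-connected and not isomorphic to $F_7^\ast$. A system that extends to all minors of types $U^2_5$, $U^3_5$, $C_5$, $C_5^\ast$ and $F_7$ extends to $M$.
\end{thm}

\begin{proof}
Let $\chi$ be such a system, with values in $P$. By Lemma~\ref{lem:conn} and Theorem~\ref{thm:BLZ}, it extends to every minor without $F_7$- and $F_7^\ast$-minors. We may assume that $M$ has an $F_7^\ast$-minor and no $F_7$-minor, and we must show that $-1=1$ in $P$.

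By Seymour's splitter theorem \cite{Seymour}, some minor of $M$ is a $3$-connected single-element extension or coextension of $F_7^\ast$. Dualizing in the second case, we may regard $\chi$ as a system on a $3$-connected matroid $L$ with an element $z$ such that either $L\setminus z\simeq F_7$, or $L\setminus z\simeq F_7^\ast$ and $L$ has no $F_7$-minor.

\emph{Case 1: $L\setminus w\not\simeq F_7^\ast$ for all $w\neq z$.} If $L\setminus z\simeq F_7$, then $z$ lies on at most one of its lines, so no $L\setminus w$ with $w\neq z$ is isomorphic to $F_7$. In both situations, $\chi$ therefore extends to $L/z$ and to all $L\setminus w$ with $w\neq z$.

We claim that every circuit $Q$ of $L\setminus z$ lies in one component of $L\setminus ww'/z$, for all distinct $w,w'\notin Qz$. If $L\setminus z\simeq F_7$, then $L\setminus ww'/z$ is loopless of rank $2$ with at least three points, so it is connected.

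Let $L\setminus z\simeq F_7^\ast$. Its circuits are the complements of the lines of the dual Fano plane. The matroid $(L/z)|Q$ is connected unless $Q=pp'qq'$ with $z\in\gen{pp'}\cap\gen{qq'}$. In that event, let $upp'$, $uqq'$ and $uss'$ be the three lines of the Fano plane through a point $u$. The planes spanned by $pp'ss'$ and $qq'ss'$ both contain $z$, so $z\in\gen{ss'}$. Then $z$ lies on all three $2$-point lines of $L\setminus z/u\simeq M(K_4)$, and $L/u\simeq F_7$. This is excluded, which proves the claim.

Choose a representation $\rho$ of $L/z$ and representations $\rho_w$ of $L\setminus w$ that induce $\chi$. Rescale them so that $\rho_w/z=\rho\setminus w$. For $w\neq w'$, the representations $\rho_w\setminus w'$ and $\rho_{w'}\setminus w$ have the same cross ratios, so they differ by a rescaling. This rescaling preserves the circuit vectors of $\rho\setminus ww'$ up to scalars. Hence it is constant on each component of $L\setminus ww'/z$.

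By the claim, the vector of a circuit $Q$ of $L\setminus z$ in $\rho_w$ is, up to a scalar, independent of $w\notin Qz$. A set of nullity $2$ in $L\setminus z$ avoids some $w\neq z$. So these vectors define a $P$-representation of $L\setminus z$, and $-1=1$ in $P$.

\emph{Case 2: $L\setminus z\simeq L\setminus w\simeq F_7^\ast$ for some $w\neq z$.} The matroid $L\setminus zw$ consists of three series pairs $aa'$, $bb'$ and $cc'$, any two of which form a circuit. Their eight transversals fall into two classes according to the parity of the number of primes. Each of $z$ and $w$ lies on the four planes spanned by one class. If the classes were equal, then each of $a$, $b$ and $c$ would lie on two planes through the line $\gen{zw}$, and thus on this line. This is impossible since $abc$ is independent. So we may assume that
\[
z\ \text{ lies on }\ abc,\ ab'c',\ a'bc',\ a'b'c,\qquad
w\ \text{ lies on }\ abc',\ ab'c,\ a'bc,\ a'b'c'.
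\]

If $zwaa'$ were dependent, then $L/a\simeq F_7$. The set $zwab$ is independent because $\gen{abc}\neq\gen{abc'}$. By symmetry, $L/zw\simeq U^2_6$. The conditions for $C_5$-minors of $L/z$, $L/a$ and $L/w$, alternating with those for $C_5^\ast$-minors, give
\begin{multline}\label{eq:chain}
(b,c',a',a)_{zw}=(b,c',a',w)_{za}=(b,b',a',w)_{za}\\
=(b,b',a',z)_{wa}=(b,c,a',z)_{wa}=(b,c,a',a)_{zw}.
\end{multline}
Comparing the two ends and using \eqref{R3}, we get $\chi\cross ab{c'}c{zw}=1$. On the other hand,
\[
(b,b',a',z)_{wa}=(b,b',a',w)_{za}=(c,c',a',w)_{za}=(c,c',a',z)_{wa}=(b',b,a',z)_{wa}.
\]
By \eqref{R2}, a symbol that is invariant under exchanging its first two entries has first coordinate $-1$. So \eqref{eq:chain} gives $\chi\cross bc{a'}a{zw}=-1$. The same argument with the three pairs permuted cyclically gives $\chi\cross ab{c'}c{zw}=-1$. Hence $-1=1$.
\end{proof}

\section{Lattice presentations}

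In this section, $M$ is simple and $\chi$ is a lattice system that extends to all minors of types $U^2_5$, $U^3_5$, $W^3$ and $Q_6$. By Lemma~\ref{lem:bridged}, it extends to all $P_6$-minors and to all bridged $C_5$-minors. Suppose that it does not extend to a $C_5$-minor $N$ with contraction set $I$, line $abc$ and series pair $ef$. We then write
\[
F=\gen I,\qquad H=\gen{Iabc},\qquad H'=\gen{Ief},\qquad C=E-H',\qquad D=E-H.
\]
Since $N$ is not bridged, $C\subseteq H$ and $D\subseteq H'$. Both $C$ and $D$ have rank $2$ in $M/F$.

\subsection{Contractions of rank 4}

\begin{lemma}\label{lem:rank4}
Let $G\subset F$ be a flat of corank $4$ such that $C$ and $D$ have rank $3$ in $M/G$. Then $H$ has exactly four points in $M/G$, and there is an $O_7^\ast$-minor to which $\chi$ does not extend.
\end{lemma}

\begin{proof}
We replace $M$ by the simplification of $M/G$. Then $F$ is a point $x$, and $C$ and $D$ span the planes $H$ and $H'$. Consider tuples $(a,b,c;e,f)$ with $a,b,c\in C$ and $e,f\in D$ on five distinct lines through $x$. We call such a tuple \emph{bad} if $(a,b,c,f)_{xe}\neq(a,b,c,e)_{xf}$. This depends only on the five lines, and bad tuples exist.

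\emph{Step 1: there is a bad tuple with $abc$ independent.} Take a bad tuple with $abc$ collinear, and let $d\in C-\gen{abc}$. If $d$ lies on one of the lines $\gen{xa}$, $\gen{xb}$ and $\gen{xc}$, we substitute it for the corresponding point. Otherwise $(M/xe)|abcdf$ and $(M/xf)|abcde$ have type $U^2_5$. By Lemma~\ref{lem:gen}, substituting $d$ for one of $a,b,c$ gives a bad tuple.

\emph{Step 2: for every bad tuple with $abc$ independent, after permuting $a,b,c$, the set $abef$ spans a plane and}
\[
E=\gen{abef}\cup\gen{xce}\qquad\text{or}\qquad E=\gen{abef}\cup\gen{xcf}.
\]
Since $ef$ is a series pair of $M|xabcef$, the minors $K_e=(M/e)|xabcf$ and $K_f=(M/f)|xabce$ are isomorphic via $f\mapsto e$. We have $K_e/x\simeq U^2_4$, and $abc$ spans $K_e$. By Lemma~\ref{lem:gen}, $F_{K_e}$ is generated by the cross ratios of those $K_e/y$ with $y\in abc$ that have type $U^2_4$.

For such a $y$, the minors $K_e/y$ and $K_f/y$ lie in the $C_5$-minor $(M|xabcef)/y$. This minor is bridged, since a point of $D-\gen{ef}$ lies neither in $H$ nor in $\gen{yef}$. So $\chi$ agrees on $K_e/y$ and $K_f/y$. As it disagrees on $K_e/x$ and $K_f/x$, it cannot extend to both $K_e$ and $K_f$. Hence one of these is a $C_5$-minor that is not bridged. Its series pair consists of $x$ and one of $a,b,c$, say $c$. This is the claim.

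\emph{Step 3.} By symmetry, we may assume that $E=\gen{abef}\cup\gen{xce}$. Intersecting with $H$ and $H'$ gives
\[
H=\gen{ab}\cup\gen{xc},\qquad H'=\gen{ef}\cup\gen{xe}.
\]
Let $e'\in D-\gen{ef}$. Then $xee'$ is a triangle, so $(a,b,c;e',f)$ is bad too. The set $abe'f$ is not coplanar, since otherwise the plane $\gen{abf}$ would contain $H'$. By Step 2, after exchanging $a$ and $b$ if necessary, $ace'f$ is coplanar and $H=\gen{ac}\cup\gen{xb}$. The two descriptions of $H$ force $H=xabc$.

Let $R=M|xabcee'f$. It has the triangle $xee'$ and the hyperplanes $xabc$, $abef$, $ace'f$ and $xee'y$ for $y\in abcf$. So the rank $3$ matroid $R^\ast$ has the $4$-point line $abcf$ and the triangles $ee'f$, $xe'c$ and $xeb$. Thus $R^\ast\simeq O_7$, and $\chi$ does not extend to $R$.
\end{proof}

\subsection{An application of the path theorem}
A set $\cH$ of hyperplanes is a \emph{linear subclass} if, whenever two members meet in a flat of corank $2$, all hyperplanes containing that flat belong to $\cH$. Tutte's path theorem \cite[(5.1)]{Tutte} concerns a linear subclass $\cH$ of a connected matroid; see also \cite{BJL}. It states that any two hyperplanes outside $\cH$ are joined by a sequence of hyperplanes outside $\cH$ in which consecutive terms meet in a flat of corank $2$ that lies in at least three hyperplanes.

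We say that $S\subseteq E-F$ \emph{touches} a component $K$ of $M|F$ if $K$ is not a component of $M|(F\cup S)$.

\begin{lemma}\label{lem:touch}
If $S_1$ and $S_2$ touch the same component $K$ of $M|F$, then $M|F$ has a hyperplane $G$ with $F\subseteq\gen{G\cup S_i}$ for $i=1,2$. Equivalently, $r_{M/G}(S_i)=r_{M/F}(S_i)+1$ for $i=1,2$.
\end{lemma}

\begin{proof}
After contracting $F-K$, we may assume that $F=K$. Then $Q_i=(M/S_i)|K$ is a quotient of $M|K$ of smaller rank. Let $\cH_i$ be the set of hyperplanes of $M|K$ that are flats of $Q_i$. We need a hyperplane outside $\cH_1\cup\cH_2$.

The set $\cH_i$ omits some hyperplane, since otherwise all flats of $M|K$ would be flats of $Q_i$. Suppose that two of its members meet in a flat $G_0$ of corank $2$. Then $Q_i/G_0$ is a quotient of $(M|K)/G_0$ of the same rank, so these two matroids are equal. Hence $\cH_i$ is a linear subclass, and so is $\cH_1\cap\cH_2$.

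Suppose that every hyperplane lies in $\cH_1\cup\cH_2$. By the path theorem, some $G_1\in\cH_1-\cH_2$ and $G_2\in\cH_2-\cH_1$ meet in a flat of corank $2$ that lies in a third hyperplane. This hyperplane can belong neither to $\cH_1$ nor to $\cH_2$, a contradiction.
\end{proof}

\subsection{The lattice types}

\begin{thm}\label{thm:lattice}
Let $\cC_0=\{U^2_4,U^2_5,U^3_5,W^3,Q_6,F_7\}$.
\begin{enumerate}
\item The classes of $3$-connected and of vertically $3$-connected matroids have lattice type $\cC_0\cup\{F_7^\ast,O_7^\ast\}$.
\item For every $k\geq4$, the class of vertically $k$-connected matroids has lattice type $\cC_0$.
\end{enumerate}
\end{thm}

\begin{proof}
All eight matroids are $3$-connected. No member of $\cC_0$ is a union of two hyperplanes, so these six are vertically $k$-connected for all $k$. By Lemma~\ref{lem:small}, it remains to show that the lists suffice. We may assume that $M$ is simple and $3$-connected. Let $\chi$ be a lattice system that extends to all minors with type in $\cC_0$.

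Suppose that $\chi$ does not extend to some $C_5$-minor. Proposition~\ref{prop:key} yields an ear $e,f,v_1,\dotsc,v_t,a$ with $v_t=g$ and core $Z=abce$. Since $\chi$ extends to all $C_5^\ast$-minors, both $N=M[Zf]$ and $M[Zg]$ have type $C_5$. Thus $f$ and $g$ are rows, and $N$ has contraction set $I=B-bcf$. We use the notation $F,H,H',C,D$ for this $N$.

The path $v_2,\dotsc,v_t$ has its rows in $I$, and its columns have no neighbour in $bcf$. So it lies in one component $K$ of $M|F$. The fundamental circuit of $v_1$ lies in $Ifv_1$ and contains $f$ and $v_2$. So $v_1\in D$, and $D$ touches $K$. The fundamental circuit of $a$ lies in $Iabc$ and contains $g$, so $C$ touches $K$.

By Lemmas~\ref{lem:touch} and~\ref{lem:rank4}, there is an $O_7^\ast$-minor to which $\chi$ does not extend. Together with Theorem~\ref{thm:BLZ}, this proves (1).

For (2), we show that under the same supposition $M$ is not vertically $4$-connected. For $y\in abc$, let $C_y=\gen{Fy}-F$. By Lemma~\ref{lem:rank4}, we have $H-F=C=C_a\cup C_b\cup C_c$. So $E$ is the disjoint union of $F$, $C$ and $D$.

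No component of $M|F$ is touched by both $D$ and some $C_y$. Otherwise Lemma~\ref{lem:touch} would give a flat $G$ such that $C_y$ has rank $2$ in $M/G$, while $C$ and $D$ have rank $3$. Then $H$ would have at least five points in $M/G$, contrary to Lemma~\ref{lem:rank4}.

Let $F''$ be the union of the components touched by $D$, and let $F'=F-F''$. Then $F'$ is a separator of $M|(F\cup D)$, and $F''$ is a separator of each $M|(F\cup C_y)$. Hence
\[
r(F''\cup D)=r(F'')+2,\qquad r(F'\cup C_y)=r(F')+1,\qquad r(F'\cup C)\leq r(F')+3.
\]
So $\lambda_M(F'\cup C)\leq r(F)+5-r(E)=2$. As $F'\cup C\subseteq H$ and $F''\cup D\subseteq H'$, neither side is spanning.

Thus, if $M$ is vertically $4$-connected, then $\chi$ extends to all $C_5$-minors. The matroid $F_7^\ast$ is not vertically $4$-connected, since it is a union of two disjoint hyperplanes of rank $3$. By Theorem~\ref{thm:fano}, $\chi$ extends to $M$.
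\end{proof}

\section{Higher connectivity}

Throughout this section, $k\geq4$ is fixed.

\begin{lemma}\label{lem:host}
For every matroid $N_0$ and every $t\geq1$, there is a $t$-connected matroid $N_1$ of rank and corank at least $t$ that has $N_0$ as a minor.
\end{lemma}

\begin{proof}
Let $r_0$ be the rank of $N_0$ and let $m=t+2r_0$. Add $m$ elements freely to $N_0$, then add $m$ loops, and let $r'$ be the resulting rank function. Let $N_1$ be the Higgs lift with rank function $\min\{|A|,r'(A)+m\}$. It has rank $r_0+m$ and corank at least $m$. Contracting the former loops and deleting the free elements gives $N_0$.

Let $(A,A')$ be a partition of its ground set. If the minimum is attained by the first term for both sides, or by the second term for both, then $\lambda_{N_1}(A)\geq m$. Otherwise, say, $\lambda_{N_1}(A)=|A|+r'(A')-r_0$. This equals $|A|$ if $r'(A')=r_0$. If $r'(A')<r_0$, then $A$ contains more than $m-r_0$ of the free elements, so $\lambda_{N_1}(A)>t$.
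\end{proof}

We write $E_i$ for the ground set of $N_i$, and fix a basis $B_1$ of $N_1$ with $N_1[E_0]=N_0$.

\subsection{The $k$-connected fundamental type}
We attach a long ear to $N_1$ in such a way that its inner vertices have degree $k-1$. A $k$-connected minor that keeps such a vertex has to keep all its neighbours.

\begin{thm}\label{thm:tutte}
Every matroid $N_0$ is a minor of a member of the fundamental type of the class of $k$-connected matroids.
\end{thm}

\begin{proof}
\emph{Construction.} Let $S$ be the vertex set of a bipartite graph as in Definition~\ref{df:ear}, with core $Z$ and with at least $|E_0|+k$ inner rows and at least as many inner columns. Let $s_0\in Z$ be an end of the ear. Take $N_1$ from Lemma~\ref{lem:host} with $t=k|S|$.

Form a bipartite graph from this graph and the fundamental graph of $N_1$ as follows. Join $s_0$ to $k-4$ vertices of $E_1$, and join every other vertex of $S$ to $k-3$ vertices of $E_1$. We call these neighbours \emph{attachments}. Choose them pairwise distinct, and so that the attachments of the inner vertices cover $E_0$. All vertices of $S$ now have degree at least $k-1$, with equality for $s_0$ and for the inner vertices.

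We add the elements of $S$ to $N_1$ one at a time, the rows of $Z$ before its columns. A new column is placed freely on the flat spanned by those of its neighbours that are already present. A new row is added by the dual operation. The result is a matroid $M$ with the prescribed fundamental graph and with $M[E_1]=N_1$. The free placement of the second column of $Z$ ensures that $M[Z]\simeq U^2_4$. So $M[S]$ is an ear matroid.

\emph{$M$ is $k$-connected.} Let $\lambda_M(A)\leq k-2$. Since $N_1$ is $k$-connected, we may assume after complementing that $A_1=A\cap E_1$ has $m\leq k-2$ elements. We show that $\lambda_M(A)\geq|A|$.

Let $R$ be the set of attachments outside $A$, and let $E_1'=E_1-A_1-R$. Since $|A_1\cup R|<t$, we have $\lambda(A_1\cup R,E_1')=|A_1\cup R|$, and hence $\lambda(A_1,E_1')=m$. Let $T$ be the set of vertices in $A\cap S$ all of whose attachments lie in $A$, and let $U=(A\cap S)-T$. Then $\lambda(U,R)=|U|$. No edge joins $S$ to $E_1'$ or $T$ to $R$. Two applications of Lemma~\ref{lem:lambda}(2) give
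\begin{equation}\label{eq:count}
k-2\ \geq\ \lambda_M(A)\ \geq\ m+|U|+\lambda(T,S-A).
\end{equation}

Suppose that $|T|\geq2$. Then $m\geq2k-7\geq k-3$. Also $|T|\leq m+1\leq|S|-2$, so Lemma~\ref{lem:ear} gives $|U|+\lambda(T,S-A)\geq\lambda(T,S-T)\geq2$. This contradicts \eqref{eq:count}.

If $T=\{v\}$, then $v$ has a neighbour in $S-A$, since otherwise $m+|U|\geq\deg v\geq k-1$. So in any case $\lambda(T,S-A)=|T|$, and \eqref{eq:count} gives $\lambda_M(A)\geq|A|$.

\emph{Conclusion.} Let $W\supsetneq Z$ be minimal such that $M[W]$ is $k$-connected. By Lemma~\ref{lem:isolated}, $M[W]$ belongs to the fundamental type. No vertex outside $Z$ has two neighbours in $Z$, so $M[W]$ is not uniform. Hence all degrees in $G_B[W]$ are at least $k-1$. Starting at $s_0$ and following the ear, we find that $W$ contains all inner vertices and their attachments. So $E_0\subseteq W$, and $N_0=M[E_0]$ is a minor of $M[W]$.
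\end{proof}

\subsection{The vertically $k$-connected fundamental type}

\begin{thm}\label{thm:vertical}
Let $\cC$ be the class of all vertically $k$-connected matroids, or of those of rank at least $k$. Every matroid $N_0$ is isomorphic to a minor of a member of the fundamental type of $\cC$.
\end{thm}

\begin{proof}
\emph{Construction.} Let $s=2$ for the first class and $s=k$ for the second. Let $Z$ be a basis of $U^s_{2s}$, and let $S$ be the vertex set of a long cycle. Take $N_1$ from Lemma~\ref{lem:host} with $t=k|S|$.

We extend the cycle to a graph $\Gamma$ on $S\cup Z\cup E_1$. Join each vertex of $Z$ to $k-1$ vertices of $S$, so that all these $s(k-1)$ vertices have pairwise distance at least $3$ on the cycle. Then add edges from $S$ to $E_1$ until every vertex of $S$ has degree $k-1$. Choose the ends of these edges in $E_1$ pairwise distinct and covering $E_0$.

From every vertex of $S\cup Z$, there are $k-1$ paths to $E_1$ that share only their first vertex. From $z\in Z$, go to any neighbour, to its successor on the cycle, and on to $E_1$. From $v\in S$, use the edges to $E_1$, and in each direction follow the cycle to the first vertex with a neighbour in $E_1$. If $v$ has a neighbour $z\in Z$, use in addition a path through $z$ and another neighbour of $z$.

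Take the direct sum of $N_1$, $U^s_{2s}$ and the free matroid on $S$. For each edge of $\Gamma$, add an \emph{edge point} freely to the line spanned by its ends. Call the result $M$, and let $I=B_1\cup S$. Then $M/I$ simplifies to $U^s_{2s}$, so it is non-binary and lies in $\cC$.

\emph{$M$ is vertically $k$-connected.} Otherwise $E$ is a union of proper flats $A$ and $A'$ with $r(A)+r(A')-r(E)\leq k-2$. Since $N_1$ is vertically $k$-connected, we may assume that $E_1\subseteq A'$. The set $X=(S\cup Z)-A'$ is then nonempty.

Let $q\notin X$ be a neighbour of $x\in X$ in $\Gamma$. Since $q\in A'$ and $x\notin A'$, the edge point of $xq$ is not in $A'$. So it lies in $A$, as does $x$, and therefore $q\in A\cap A'$. The paths above show that there are at least $k-1$ such vertices $q$. Any $k-1$ vertices of $\Gamma$ are independent in $M$. So $r(A\cap A')\geq k-1$, which contradicts submodularity.

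\emph{A minimal minor.} Consider the minors $M\setminus J'/I'\in\cC$ such that $I'\subsetneq I$, $J'\cap I=\emptyset$, and $M\setminus J'/I$ is a non-binary member of $\cC$. The matroid $M$ is one of them. Let $M'=M\setminus J'/I'$ be a minimal one, and let $R=I-I'$.

If $R\cap S=\emptyset$, then $M'$ is a direct sum of two matroids of positive rank. So there is some $v\in R\cap S$. The element $v$ and the $k-1$ edge points at $v$ form a cocircuit $Q$ of $M$, which has rank at most $1$ in $M/I$. Thus neither $Q-J'$ nor its complement spans $M'$. Vertical $k$-connectivity forces $Q-J'$ to have rank $k$ in $M'$. So no edge point at $v$ lies in $J'$, and no neighbour of $v$ lies in $I'$.

Going around the cycle, we see that this holds for every $v\in S$. In particular, $I'\subseteq B_1-E_0$. After contracting $S$ and the rest of $B_1-E_0$ in $M'$, the edge points at $E_0$ form a copy of $N_0$.

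\emph{$M'$ belongs to the fundamental type.} Choose a morphism $\tau\colon F_{M/I}\to\T$ of the form $\tau_{B_0}$ that is nontrivial on some $U^2_4$-minor of $M'/R$. Call a minor of $M'$ \emph{special} if its contraction set is $R$. For a proper minor $N\in\cC$ of $M'$, let $\psi_N\colon F_N\to\T$ be induced by $\tau$ if $N$ is special, and let it be trivial otherwise.

We check that these morphisms are compatible when $N$ is contained in $N'$. This is clear if $N$ is binary, so let $N$ be non-binary. Then $N$ has rank at least $s$, and so it is special if $N'$ is. If $N$ were special and $N'$ were not, then $N'$ would contradict the minimality of $M'$. So the $\psi_N$ define a morphism from the colimit over the proper minors in $\cC$.

Let $y$ be the edge point of an edge $vv'$ of the cycle, and let $R'=R\sd vy$. The proper minors $M'/R$ and $M'/R'$ have the same upper sublattice. So both lie in $\cC$, and they have the same cross ratios in $F_{M'}$. But $\psi_{M'/R}$ is nontrivial and $\psi_{M'/R'}$ is trivial. Thus our morphism does not factor through $F_{M'}$, and Theorem~\ref{thm:type} completes the proof.
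\end{proof}

\subsection{The $k$-connected lattice type}
Let $G$ be a bipartite graph with nonempty classes $X$ and $Y$. Let $A_G$ be the $X\times Y$ matrix with entry $-1$ on the edges and $1$ elsewhere, and let $L_G$ be the matroid represented by $[\,\mathrm{Id}\mid A_G\,]$ over $\Q$. Since all sets $X\sd xy$ with $x\in X$ and $y\in Y$ are bases, the bases other than $X$ satisfy the exchange axiom. They define a matroid $M_G$ with circuit-hyperplane $X$, whose relaxation is $L_G$.

The number $\lambda_{L_G}(S)$ is the sum of the ranks of the blocks of $A_G$ indexed by $(X\cap S)\times(Y-S)$ and $(X-S)\times(Y\cap S)$. The number $\lambda_{M_G}(S)$ is the same, except that it is smaller by $1$ for $S=X$ and $S=Y$.

\begin{lemma}\label{lem:girth}
Let $\ell=2k+4$.
\begin{enumerate}
\item If $G$ is $2\ell$-connected and has girth greater than $6\ell$, then $M_G$ is $k$-connected.
\item If $G$ is a forest, then $M_G$ is not $4$-connected.
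\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ contain at most half of the vertices. If $|S|\geq\ell$, then $\ell$ disjoint edges leave $S$, by Menger's theorem. Their ends induce a forest, so $k+2$ of these edges form an induced matching. A $p\times p$ matrix with $-1$ on the diagonal and $1$ elsewhere has rank at least $p-1$. Hence $\lambda_{L_G}(S)\geq k$ and $\lambda_{M_G}(S)\geq k-1$.

Let $|S|<\ell$. All degrees are at least $2\ell$, and two vertices have at most one common neighbour. So every $v\in S$ has a neighbour outside $S$ that is adjacent to no other vertex of $S$. Every vertex has at most two neighbours on a shortest cycle. So each of $X$ and $Y$ contains a vertex of this cycle that is outside $S$ and has no neighbour in $S$. The two blocks therefore have ranks $|X\cap S|$ and $|Y\cap S|$, and $\lambda_{M_G}(S)=|S|$.

(2) Suppose that $M_G$ is $4$-connected. It is not uniform, so it has at least $8$ elements. No two vertices of one class have the same neighbours, since such a pair has $\lambda\leq1$. It suffices to find a set $S$ of three or four vertices in which any two vertices of the same class have the same neighbours outside $S$, because then $\lambda_{M_G}(S)\leq2$.

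If $G$ has no path on four vertices, its components have at most two vertices, and we take a union of components. Otherwise, let $u,p,w,q,\dotsc$ be a longest path. Then $u$ is a leaf and $p$ has degree $2$. If $w$ has degree $2$, take $S=uwq$. Otherwise $w$ has a neighbour $p'\notin pq$. Either $p'$ is a leaf and we take $S=upp'$, or it has exactly one further neighbour, a leaf $u'$, and we take $S=upp'u'$.
\end{proof}

\begin{thm}\label{thm:infinite}
The lattice type of the class of $k$-connected matroids is infinite.
\end{thm}

\begin{proof}
By theorems of Erd\H os and Mader, there are bipartite graphs whose girth and connectivity are both arbitrarily large; see \cite{Diestel}. Take one that satisfies Lemma~\ref{lem:girth}(1) and has girth at least a given number $g$. Let $G$ be a minimal induced subgraph with both classes $X,Y$ nonempty for which $M=M_G$ is $k$-connected. By Lemma~\ref{lem:girth}(2), $G$ has an induced cycle, so $M$ has at least $g$ elements. It suffices to show that $M$ belongs to the lattice type.

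On this cycle, choose $x_1,x_2,x_3\in X$ and $y_0,\dotsc,y_3\in Y$ that induce a subgraph $G'$ whose only edges are $x_1y_1$, $x_2y_2$ and $x_3y_3$. Then $L_{G'}$ is the non-Fano matroid and $M_{G'}\simeq F_7$. So $M$ has an $F_7$-minor, and no $\Q$-valued system extends to $M$.

Every $U^2_4$-minor of $M$ is one of $L_G$. So the representation of $L_G$ defines a $\Q$-valued system $\chi$ on $M$. For distinct $x,x'\in X$, the matroid $M/(X-xx')$ has at most three points, because all entries of $A_G$ are $\pm1$. Hence $X$ is never among the four hyperplanes of a $U^2_4$-minor. All other hyperplanes of $M$ are hyperplanes of $L_G$. Thus $\chi$ is a lattice system.

Let $N=M\setminus J/I$ be a $k$-connected proper minor. If $I\subseteq X$ and $J\subseteq Y$, then $N=M_{G-I-J}$, contrary to the minimality of $G$. So $N=L_G\setminus J/I$, and $\chi$ extends to $N$.
\end{proof}

We have not determined this last lattice type, and we leave the following question open.

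\begin{problem}
Is every matroid a minor of a member of the lattice type of the class of $4$-connected matroids?
\end{problem}

\end{document}
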